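\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sG}{\mathscr{G}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\divi}{div}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
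\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{numberedparagraph}[equation]{}

\title[Normalization and finite Hecke orbits]{Normalization in integral models of Hodge type via finite Hecke orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's theorem that the integral model of a Shimura variety of Hodge type, with hyperspecial level at an arbitrary prime $p$, is a closed subscheme of a Siegel integral model. The locus where the embedding could fail is closed and stable under prime-to-$p$ Hecke operators. We show that every nonempty locus of this kind contains a finite Hecke orbit, and that the embedding cannot fail on a finite Hecke orbit. The proof uses no CM liftings, no $p$-power isogenies between points of the model, and no classification of Shimura data.
\end{abstract}

\maketitle
\tableofcontents

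\section{Introduction}

\subsection{Main result and outline}
Fix a prime $p$ and an embedding of Shimura data $(G,X)\hookrightarrow(\GSp,S^{\pm})$. When the level $K$ is hyperspecial at $p$, the smooth integral model $\sS_K(G,X)$ of \cite{Kis10,KMP16} is built in two steps. One forms the closure $\sS_K^-(G,X)$ of $\Sh_K(G,X)$ in a Siegel integral model, and one then passes to its normalization $\nu\colon\sS_K(G,X)\to\sS_K^-(G,X)$. The main theorem of Xu's paper \cite{Xu20} says that the second step can be omitted. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1.1]{Xu20}}]\label{main}
Let $K=K_pK^p$, with $K_p$ hyperspecial and $K^p$ sufficiently small. For every symplectic embedding as in \ref{setup}, there is a compact open subgroup $K'\subset\GSp(\A_f)$ containing $K$ for which
\[\sS_K(G,X)\longrightarrow\sS_{K'}(\GSp,S^{\pm})_{\Oo_{(v)}}\]
is a closed embedding. Thus $\nu$ is an isomorphism, $\sS_K^-(G,X)$ is smooth, and $\sS_K(G,X)$ represents a closed subfunctor of the Siegel moduli problem.
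\end{theorem}

Put $k=\overline{\F}_p$, and let $\iota\colon\sS_\infty\to\sM_\infty$ be the map from the Hodge type model to the Siegel model at infinite level away from $p$. A Noetherian argument reduces the theorem to the injectivity of $\iota$ on $k$-points. It also shows that the points where injectivity fails form the preimage of a closed subset of the special fibre $\sS_K(G,X)_k$. This subset is stable under the prime-to-$p$ Hecke operators, because $\iota$ is equivariant. The next two statements show that it is empty.

\begin{prop}\label{finite-orbit}
Every nonempty closed Hecke-stable subset of $\sS_K(G,X)_k$ contains a nonempty finite Hecke-stable subset.
\end{prop}

\begin{prop}\label{injective}
Let $x,x'\in\sS_\infty(k)$ satisfy $\iota(x)=\iota(x')$. If $x\cdot G(\A_f^p)$ has finite image in $\sS_K(G,X)(k)$, then $x=x'$.
\end{prop}

For the first, we take a minimal closed Hecke-stable subset. On it a power of the Hodge bundle has a Hecke-invariant trivialization $h$. If $h$ had a zero or a pole along a boundary divisor, then the monodromy operator there, divided by the order of $h$, would be a nonzero nilpotent element of $\Lie G_{\Q_\ell}$ with bounded conjugacy class. This is impossible. Hence $h$ trivializes an ample line bundle on a projective scheme, which must be finite.

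For the second, the common stabilizer of $x$ and $x'$ is cocompact in $G(\A_f^p)$, and it acts by quasi-isogenies on their common abelian variety. Cocompactness forces its Zariski closure to have the same dimension as $G$. So the crystalline tensors at $x$ and at $x'$ cut out the same group. There is no need to compare the tensors themselves, since this group already determines the formal branch of $\sS_K^-(G,X)$.

Xu's proof does compare the tensors, by lifting both points to special points up to isogeny. It relies on Kisin's CM lifting theorem \cite[Theorem 2.2.3]{Kis17}. That theorem depends on the construction of $p$-power isogenies in \cite[Proposition 1.4.4]{Kis17}, and hence on the determination of the connected components of affine Deligne--Lusztig varieties \cite{CKV15}. The present proof removes this whole chain. From the theory of $\sS_K(G,X)$ we need only its construction, including the description of the complete local rings by which one proves smoothness. The other inputs are classical: semistable reduction, the N\'eron--Ogg--Shafarevich criterion, and the minimal compactification of the Siegel moduli space. We also use no algebraicity statement for specialized Hodge classes, such as the one recently announced in \cite{Ope26}.

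The earlier work closest in strategy is that of Vasiu \cite{Vas12}, who treats compact Shimura varieties of types $A$, $B$, $C$ and $D^{\mathbb{R}}$. For specially chosen embeddings, he shows that $\nu$ is an isomorphism on a Hecke-stable open set containing the basic points, and that in the compact case this open set is everything \cite[Theorem 1.5(f)]{Vas12}. The method of specializing within a Hecke-stable set to a point with a large stabilizer comes from the work of Chai and Oort on Hecke orbits \cite{Cha95,CO09}. The section $h$ is given by Raynaud's trick, as in \cite{Oor01}. Passing from cocompactness at a split prime to the size of an automorphism group is an idea from Kisin's version of Tate's theorem \cite[\S2.1]{Kis17}. We include proofs of the forms of these ideas that we use. What is new, to our knowledge, is the boundary argument, and the combination of these ideas into a proof that is uniform in $(G,X)$. Much finer results on Hecke orbits are proved in \cite{vH21,DvH22}, but those papers use Theorem \ref{main}, and we do not appeal to them.

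Finally, \cite{Xu20} states two analogues of its main theorem. The one for toroidal compactifications at hyperspecial level is deduced there from Theorem \ref{main} and a theorem of Lan, and that deduction is unchanged. The parahoric analogue is not treated here.

\subsection{Organization}
Section \ref{models} recalls the integral models, shows that a formal branch is determined by its crystalline group, and introduces the locus where $\iota$ is not injective. Proposition \ref{finite-orbit} is proved in \S\ref{orbits}. Proposition \ref{injective} and Theorem \ref{main} are proved in \S\ref{finish}.

\section{Integral models of Hodge type}\label{models}

\subsection{Setup and notation}

\begin{numberedparagraph}\label{setup}
Our setting is that of \cite[\S2.1]{Xu20}. We are given an embedding $(G,X)\hookrightarrow(\GSp(V,\psi),S^\pm)$ and a self-dual lattice $V_{\Z_{(p)}}\subset V$ such that the closure $G_{\Z_{(p)}}$ of $G$ in $\GL(V_{\Z_{(p)}})$ is reductive and $K_p=G_{\Z_{(p)}}(\Z_p)$. Every Hodge type datum with hyperspecial $K_p$ admits such an embedding, by \cite[\S2.3]{Kis10}, \cite[\S4]{KMP16} and Zarhin's trick. Put $K'_p=\GSp(V_{\Z_{(p)}})(\Z_p)$.

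Let $E$ be the reflex field, $v\mid p$ a place of $E$, and $\Oo_{(v)}$ the localization of $\Oo_E$ at $v$; it is unramified over $\Z_{(p)}$. Let $k$ be an algebraic closure of its residue field, and put $W=W(k)$ and $L=W[1/p]$. Points of our models are always taken over $\Oo_{(v)}$.

By ``$K^p$ is sufficiently small'' we mean that $K^p$ lies in a neat compact open subgroup of $\GSp(\A_f^p)$. Call $K'=K'_pK'^p$ \emph{admissible} if $K'^p\supset K^p$ is neat, compact and open, and
\[\Sh_K(G,X)\to\Sh_{K'}(\GSp,S^\pm)_E\]
is a closed embedding. Admissible groups exist \cite[Lemma 2.1.2]{Kis10}. An open subgroup of an admissible group is admissible if it contains $K$.
\end{numberedparagraph}

\begin{numberedparagraph}\label{towers}
Write $\sM_{K'}=\sS_{K'}(\GSp,S^\pm)_{\Oo_{(v)}}$. It classifies triples $(A,\lambda,\epsilon)$. Here $A$ is an abelian scheme up to prime-to-$p$ isogeny, $\lambda$ is a prime-to-$p$ polarization up to $\Z_{(p)}^\times$, and $\epsilon$ is a $K'^p$-class of symplectic similitudes from $V\otimes\A_f^p$ to the rational prime-to-$p$ Tate module of $A$.

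For admissible $K'$, let $\sS_K=\sS_K(G,X)$ be the normalization of the closure $\sS_K^-(G,X)$ of $\Sh_K(G,X)$ in $\sM_{K'}$. It does not depend on $K'$, and it comes with finite maps $\iota_{K'}\colon\sS_K\to\sM_{K'}$. Passing to the limit over the levels away from $p$ gives
\[\iota\colon\sS_\infty\longrightarrow\sM_\infty.\]
The group $G(\A_f^p)$ acts on the right on both towers, and $\iota$ is equivariant. On $\sM_\infty$ the action is $(A,\lambda,\epsilon)g=(A,\lambda,\epsilon\circ g)$. The projections $\sS_\infty\to\sS_K$ and $\sM_\infty\to\sM_{K'}$ are pro-\'etale torsors under $K^p$ and $K'^p$ respectively; see \cite[\S2.3]{Kis10}.

We write $\mcA$ for the universal abelian scheme and its pullbacks, and $\omega$ for the determinant of its sheaf of invariant differentials. A closed subset of $\sS_{K,k}=\sS_K\otimes k$ is \emph{Hecke-stable} if its preimage in $\sS_\infty(k)$ is stable under $G(\A_f^p)$.
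\end{numberedparagraph}

\begin{numberedparagraph}\label{minimal}
The scheme $\sM_{K'}$ is open in its minimal compactification $\sM_{K'}^*$. The latter is projective over $\Oo_{(v)}$, and $\omega$ extends to an ample line bundle on it. The transition maps and the prime-to-$p$ Hecke operators extend to finite maps between minimal compactifications, compatibly with $\omega$. See \cite[Chapter V, \S2]{FC90} and \cite[Theorem 7.2.4.1, Proposition 7.2.5.1]{Lan13}.
\end{numberedparagraph}

\subsection{Crystalline tensors and formal branches}
In \ref{adapted} and \ref{local} we recall the deformation theory behind the smoothness of $\sS_K$. It is due to Faltings and Kisin \cite[\S1.5, Proposition 2.3.5]{Kis10}; see also \cite[\S1.3]{Kis17}. We use the formulation of \cite{KMP16}, which covers every $p$. It describes each formal branch of $\sS_K^-(G,X)$ separately, and does not bound the number of branches through a point.

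\begin{numberedparagraph}\label{adapted}
Let $\sG$ be a $p$-divisible group over a finite field $\kappa$, with contravariant Dieudonn\'e module $(D,\varphi)$ and universal deformation ring $R$. Let $\mathbf t\subset D^\otimes$ be a finite family of $\varphi$-invariant tensors. Assume that its stabilizer in $\GL(D)$ is a connected reductive group scheme, and that the Hodge filtration of $D/pD$ is split by a cocharacter $\mu_0$ of this stabilizer over $\kappa$.

Consider a lift $\widetilde{\sG}$ of $\sG$ to the integers of a finite extension of $W(\kappa)[1/p]$, with residue field $\kappa'$. Let $\mathfrak P$ be the Frobenius pullback of its Breuil--Kisin module, a free module over $\mathfrak S=W(\kappa')[[u]]$. Each $\varphi$-invariant tensor $t\in D^\otimes$ has a unique $\varphi$-invariant lift $\tilde t$ to $\mathfrak P^\otimes\otimes_{\mathfrak S}W(\kappa')[1/p][[u]]$. The lift $\widetilde{\sG}$ is called \emph{$\mathbf t$-adapted} \cite[Definition 3.3]{KMP16} if
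\begin{enumerate}
\item some isomorphism $D\otimes\mathfrak S\cong\mathfrak P$ carries $t$ to $\tilde t$ for all $t\in\mathbf t$, and
\item the Hodge filtration of $\widetilde{\sG}$ is split by a cocharacter of the stabilizer of the $\tilde t$ that lifts $\mu_0$.
\end{enumerate}
The choice of $\mu_0$ is immaterial, since any two choices are conjugate under the smooth parabolic subgroup preserving the filtration. The only feature of the definition that we need is evident: a $\mathbf t$-adapted lift is adapted to every subfamily of $\mathbf t$ with the same stabilizer.

By \cite[Proposition 3.4]{KMP16}, there is a quotient $R_{\mathbf t}$ of $R$, formally smooth over $W(\kappa)$, such that a lift is $\mathbf t$-adapted exactly when its classifying map factors through $R_{\mathbf t}$.
\end{numberedparagraph}

\begin{numberedparagraph}\label{local}
Choose finitely many tensors $s_\alpha\in V_{\Z_{(p)}}^\otimes$ with stabilizer $G_{\Z_{(p)}}$. They define tensors in the Betti cohomology of $\mcA$ over $\mathbb{C}$, and in its $p$-adic \'etale cohomology over $\Sh_K(G,X)$. Let $x\in\sS_K(\kappa)$, with $\kappa\subset k$ finite, and put $D_x=H^1_{\cris}(\mcA_x/W(\kappa))$. The following facts are contained in \cite[Proposition 4.6 and its proof]{KMP16}.
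\begin{enumerate}
\item[(a)] For any lift of $x$ to characteristic zero, the $p$-adic comparison isomorphism sends the \'etale tensors to a family $\mathbf s_x=(s_{\alpha,\cris,x})\subset D_x^\otimes$ that is independent of the lift. This family satisfies the assumptions of \ref{adapted}, and its stabilizer $G_x\subset\GL(D_x)$ is isomorphic to $G_{\Z_{(p)}}\otimes W(\kappa)$.
\item[(b)] Let $R$ be the universal deformation ring of $\mcA_x[p^\infty]$. The natural map from $R$ to the complete local ring of $\sS_K\otimes W(\kappa)$ at $x$ identifies the latter with the quotient $R_{\mathbf s_x}$.
\end{enumerate}
By (b), $\sS_K$ is smooth and each $\iota_{K'}$ is unramified. For a $k$-point of $\sS_K$ or $\sS_\infty$, we use the notation $D_x,\mathbf s_x,G_x$ for the objects obtained by extending scalars to $W$.

For $x\in\sS_\infty(k)$ and $g\in G(\A_f^p)$, the tautological prime-to-$p$ quasi-isogeny $\mcA_x\cong\mcA_{xg}$ matches $\mathbf s_x$ with $\mathbf s_{xg}$. Indeed, over $\mathbb C$ the tautological quasi-isogeny preserves the Betti tensors. It therefore preserves the \'etale tensors on the generic fibre, and we may apply (a) to a lift of $x$ and its translate by $g$.
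\end{numberedparagraph}

\begin{lem}\label{branch}
Let $K'$ be admissible, and let $x,x'\in\sS_K(k)$ have the same image in $\sM_{K'}$, so that $D_x=D_{x'}$. If $G_x=G_{x'}$ inside $\GL(D_x)$, then $x=x'$.
\end{lem}

\begin{proof}
Work over a finite field $\kappa$ over which both points are defined. The family $\mathbf t=\mathbf s_x\cup\mathbf s_{x'}$ has stabilizer $G_x=G_{x'}$, so it satisfies the assumptions of \ref{adapted}. As $R_{\mathbf t}$ is formally smooth, $\mcA_x[p^\infty]$ has a $\mathbf t$-adapted lift over $W(\kappa)$. This lift is adapted to both $\mathbf s_x$ and $\mathbf s_{x'}$. By \ref{local}(b), it is induced both by a point $\tilde x\in\sS_K(W(\kappa))$ lifting $x$ and by a point $\tilde x'$ lifting $x'$.

By the Serre--Tate theorem, $\tilde x$ and $\tilde x'$ give the same deformation of $\mcA_x$. The polarization and the level structure lift in at most one way, so $\iota_{K'}(\tilde x)=\iota_{K'}(\tilde x')$. Since $\iota_{K'}$ is an embedding on the generic fibre and $\sS_K$ is separated, $\tilde x=\tilde x'$. Hence $x=x'$.
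\end{proof}

\subsection{The locus of non-injectivity}

\begin{numberedparagraph}\label{fibres}
The group $K^p$ acts freely on $\sM_\infty(k)$. Therefore each fibre of $\iota\colon\sS_\infty(k)\to\sM_\infty(k)$ maps injectively to $\sS_K(k)=\sS_\infty(k)/K^p$. Its image lies in a fibre of the finite map $\iota_{K'}$, so the fibres of $\iota$ are finite.

The next lemma is the usual passage from infinite to finite level; compare \cite[Proposition 1.15]{Del71} and \cite[\S2.3]{Xu20}.
\end{numberedparagraph}

\begin{lem}\label{bad}
There are an admissible $K'$ and a closed subset $B\subset\sS_{K,k}$ with the following properties.
\begin{enumerate}
\item A point $x\in\sS_\infty(k)$ lies over $B$ if and only if $\iota(x)=\iota(x')$ for some $x'\neq x$. In particular, $B$ is Hecke-stable.
\item If $B$ is empty, then $\iota_{K'}$ is a closed embedding.
\end{enumerate}
\end{lem}

\begin{proof}
For admissible $K'$, the diagonal is open in $\sS_K\times_{\sM_{K'}}\sS_K$, because $\iota_{K'}$ is unramified. Its complement $Z_{K'}$ is thus a closed subset of the Noetherian scheme $\sS_K\times_{\Oo_{(v)}}\sS_K$. It lies in the special fibre, and it shrinks with $K'$. Choose $K'$ with $Z_{K'}$ minimal. Let $B$ be the image of $Z_{K',k}$ under the first projection. It is closed because $\iota_{K'}$ is finite.

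If $B$ is empty, the diagonal of $\iota_{K'}$ is an isomorphism. Then $\iota_{K'}$ is a finite monomorphism, hence a closed embedding. This proves (2).

If $x\neq x'$ and $\iota(x)=\iota(x')$, then $(x,x')$ lies over $Z_{K'}$ by \ref{fibres}, so $x$ lies over $B$. Conversely, let $x$ lie over $B$, and choose $y\in\sS_\infty(k)$ such that $(x,y)$ lies over $Z_{K'}$. Then $\iota(x)=\iota(y)g$ for a unique $g\in K'^p$. By minimality, $Z_{K''}=Z_{K'}$ for every open subgroup $K''$ with $K\subset K''\subset K'$. So $g$ lies in every $K''^p$, and hence in their intersection $K^p$. The point $x'=yg$ satisfies $\iota(x')=\iota(x)$, and its image in $\sS_K(k)$ differs from that of $x$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Finite Hecke orbits in the special fibre}\label{orbits}
Fix a prime $\ell\neq p$ such that $G_{\Q_\ell}$ is split. Any $\ell\ne p$ that splits completely in a splitting field of $G$ will do. The following observation enters the proofs of both propositions.

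\begin{lem}\label{bounded}
Let $w$ be a vector in a finite-dimensional algebraic representation of $G_{\Q_\ell}$. If the orbit $G(\Q_\ell)w$ is bounded, then $G_{\Q_\ell}$ fixes $w$.
\end{lem}

\begin{proof}
Being split and connected, $G_{\Q_\ell}$ is generated by subgroups isomorphic to $\G_m$ or $\G_a$. On each of them the orbit map is a Laurent polynomial that is bounded on $\Q_\ell^\times$, and hence constant.
\end{proof}

Next we recall Raynaud's trick \cite{Oor01}, which we need only over a field. Put $r=(\dim V)!$ and $n=p(p^r-1)$.

\begin{lem}\label{hasse}
To every abelian variety $A$ of dimension $\frac12\dim V$ over a field of characteristic $p$, one can attach a nonzero element $h(A)\in\omega_A^{\otimes n}$, compatibly with field extensions and with prime-to-$p$ quasi-isogenies.
\end{lem}

\begin{proof}
On $H=H^1_{\dR}(A)$, Frobenius and Verschiebung give linear maps $\mathsf F\colon H^{(p)}\to H$ and $\mathsf V\colon H\to H^{(p)}$ with
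\[\ker\mathsf F=\im\mathsf V=H^0(A,\Omega^1)^{(p)},\qquad\ker\mathsf V=\im\mathsf F=:C.\]
For a subspace $M\subset H$, put $M^-=\mathsf F(M^{(p)})$ and $M^+=\mathsf V^{-1}(M^{(p)})$. Both operations preserve inclusions, we have $M^-\subset C\subset M^+$, and there is an exact sequence
\begin{equation}\label{exact}
0\to M^+/C\xrightarrow{\ \mathsf V\ }M^{(p)}\xrightarrow{\ \mathsf F\ }M^-\to0.
\end{equation}
As $M$ runs through a chain of subspaces, the spaces $M^\pm$ again form a chain. Starting from $\{0,H\}$ and iterating, we get an increasing sequence of chains. It stabilizes at a chain $0=H_0\subsetneq\dots\subsetneq H_m=H$, and then
\[0=H_0^-\subset\dots\subset H_m^-=C=H_0^+\subset\dots\subset H_m^+=H\]
is the same chain with repetitions. So exactly $m$ of the $2m$ quotients $H_i^\pm/H_{i-1}^\pm$ are nonzero, and these are the spaces $Q_j=H_j/H_{j-1}$. From \eqref{exact} we get exact sequences
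\[0\to H_i^+/H_{i-1}^+\to Q_i^{(p)}\to H_i^-/H_{i-1}^-\to0.\]
In each of them at least one outer term is nonzero, hence exactly one. This gives a permutation $\pi$ of $\{1,\dots,m\}$ and canonical isomorphisms $Q_i^{(p)}\cong Q_{\pi(i)}$.

Since $\pi^r=1$, we obtain $(\det Q_i)^{\otimes p^r}\cong\det Q_i$, that is, a canonical generator of $(\det Q_i)^{\otimes(p^r-1)}$. Finally, $\mathsf V$ identifies $\det(H/C)=\bigotimes_{H_i\supsetneq C}\det Q_i$ with $\omega_A^{\otimes p}$. Let $h(A)$ be the product of the corresponding generators. Every step is functorial for field extensions and for isomorphisms of $(H,\mathsf F,\mathsf V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite-orbit}]
By Noetherianity, it suffices to show that a minimal nonempty closed Hecke-stable subset $Y\subset\sS_{K,k}$ is finite. Give $Y$ its reduced structure. For an open subgroup $U\subset K^p$, let $Y_U\to Y$ be the finite \'etale cover of level $U$. An element $g\in G(\A_f^p)$ induces an isomorphism $Y_U\cong Y_{g^{-1}Ug}$ over $k$ whenever both levels lie in $K^p$.

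\smallskip
\emph{Step 1: the interior.} The singular locus of $Y$ is a proper closed subset. It is Hecke-stable because the covers $Y_U\to Y$ are \'etale. By minimality it is empty. Applying Lemma \ref{hasse} at the generic points of $Y$, we get a rational section $h$ of $\omega^{\otimes n}$ that is nonzero on every component, and whose pullbacks to the $Y_U$ are preserved by the Hecke operators. The support of $\divi(h)$ is again a proper closed Hecke-stable subset. So $h$ has no zeros or poles on $Y$.

\smallskip
\emph{Step 2: the boundary divisors.} Fix an admissible $K'$. Let $Y_U^*$ be the normalization of $\sM^*_{K',k}$ in $Y_U$, and put $Y^*=Y^*_{K^p}$. Then $Y_U^*$ is normal and projective, $\omega$ is ample on it, and the preimage of $\sM_{K',k}$ is the dense open subscheme $Y_U$. By \ref{minimal}, the pair $(Y_U^*,\omega)$ does not change when $K'^p$ is replaced by an open subgroup containing $U$, and the Hecke operators extend to isomorphisms
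\begin{equation}\label{hecke-star}
g\colon Y_U^*\xrightarrow{\ \sim\ }Y^*_{g^{-1}Ug}
\end{equation}
compatible with $\omega$ and $h$.

Let $\Delta_U$ be the finite set of generic points of the support of $\divi(h)$ on $Y_U^*$. It is the preimage of $\Delta_{K^p}$. The group $G(\A_f^p)$ acts on $\Delta=\varprojlim_U\Delta_U$ through \eqref{hecke-star}. For $U$ normal in $K^p$, the scheme $Y^*$ is the quotient of $Y_U^*$ by $K^p/U$. Passing to the limit gives $\Delta/K^p=\Delta_{K^p}$, a finite set. We will show that $\Delta$ is empty.

\smallskip
\emph{Step 3: normalized monodromy.} Fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ over $k$. Let $\xi=(\xi_U)\in\Delta$. Let $F_U$ be the fraction field of the discrete valuation ring $\Oo_{Y_U^*,\xi_U}$, and put $F=F_{K^p}$ and $F_\infty=\bigcup_UF_U$. Let $A$ be the fibre of $\mcA$ over $F$. The level structure $\epsilon$ over $F_\infty$ identifies $V_{\Q_\ell}$ with the rational Tate module $V_\ell A$. Under this identification, the Galois group of $F$ acts through the image of $K^p$ in $G(\Q_\ell)$.

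Extend the valuation of $F_\infty$ to a separable closure $F^s$. Let $J_U\subset\Gal(F^s/F_U)$ be the inertia group, and $t_U\colon J_U\to\Z_\ell$ its $\ell$-adic tame character. By the semistable reduction theorem \cite[\S7.4]{BLR90}, an open subgroup of $J_U$ acts unipotently on $V_{\Q_\ell}$. It therefore acts by
\[\sigma\longmapsto\exp\bigl(t_U(\sigma)N_U\bigr)\]
for a unique nilpotent endomorphism $N_U\in\Lie G_{\Q_\ell}$. This does not depend on the extension of the valuation, since $\Gal(F^s/F_\infty)$ permutes the extensions transitively and acts trivially on $V_\ell A$.

Let $U_1\subset U$, and let $e$ be the ramification index of $\xi_{U_1}$ over $\xi_U$. Then $t_U|_{J_{U_1}}=e\,t_{U_1}$, so $N_{U_1}=eN_U$. We also have $\ord_{\xi_{U_1}}(h)=e\ord_{\xi_U}(h)$, and these orders are nonzero because $\xi\in\Delta$. Hence
\[N(\xi):=\frac{N_U}{\ord_{\xi_U}(h)}\in\Lie G_{\Q_\ell}\]
is independent of $U$. The isomorphism \eqref{hecke-star} preserves $\mcA$ up to prime-to-$p$ isogeny, preserves $h$, and replaces $\epsilon$ by $\epsilon\circ g$. Computing $N(\xi)$ at level $U$ and $N(\xi g)$ at level $g^{-1}Ug$, we find
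\begin{equation}\label{equivariance}
N(\xi g)=g_\ell^{-1}N(\xi)\,g_\ell\qquad\text{for all }g\in G(\A_f^p).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Since $\Delta$ is a finite union of $K^p$-orbits, \eqref{equivariance} shows that $N(\Delta)$ is compact and stable under conjugation by $G(\Q_\ell)$. Suppose that $\xi\in\Delta$. By Lemma \ref{bounded}, $N(\xi)$ lies in the Lie algebra of the centre of $G_{\Q_\ell}$, so it is semisimple. It is also nilpotent, so it is zero.

By the N\'eron--Ogg--Shafarevich criterion \cite[\S7.4]{BLR90}, $A$ acquires good reduction at $\xi_{K^p}$ over a finite extension of $F$. Its polarization and level structure extend to the resulting abelian scheme. Thus $\xi_{K^p}$ maps into $\sM_{K',k}$, and so lies on $Y$. This contradicts Step 1.

Therefore $\Delta$ is empty, and so is $\Delta_{K^p}$. As $Y^*$ is normal, $h$ trivializes the ample line bundle $\omega^{\otimes n}$ on the projective scheme $Y^*$. It follows that $Y^*$, and hence $Y$, is finite.
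\end{proof}

\subsection{End of the proof}\label{finish}

\begin{proof}[Proof of Proposition \ref{injective}]
Write $\iota(x)=\iota(x')=(A,\lambda,\epsilon)$ and $D=H^1_{\cris}(A/W)$. Let $\Gamma_x\subset G(\A_f^p)$ be the stabilizer of $x$. By hypothesis, $\Gamma_x\backslash G(\A_f^p)/K^p$ is finite. The group $\Gamma_x$ permutes the fibre of $\iota$ through $x$, which is finite by \ref{fibres}. So a subgroup $\Gamma\subset\Gamma_x$ of finite index fixes $x'$ as well.

Each $\gamma\in\Gamma$ fixes $(A,\lambda,\epsilon)$. Hence there is a unique prime-to-$p$ quasi-isogeny $a_\gamma$ of $A$ with $a_\gamma\circ\epsilon=\epsilon\circ\gamma$, and it preserves $\lambda$ up to a scalar. Since $\gamma$ fixes both $x$ and $x'$, the last paragraph of \ref{local} shows that $a_\gamma$ fixes both $\mathbf s_x$ and $\mathbf s_{x'}$.

Let $I$ be the Zariski closure of the group $\{a_\gamma:\gamma\in\Gamma\}$ in the algebraic $\Q$-group of units of $\End^0(A)=\End(A)\otimes\Q$. Replacing $\Gamma$ by a subgroup of finite index, we may assume that $I$ is connected. Let $\dagger$ be the Rosati involution. Then $a\mapsto a^\dagger a$ is a character of $I$, and its kernel has compact real points because $\dagger$ is positive. The unipotent radical of $I$ lies in this kernel, so it is trivial. Thus $I$ is reductive.

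The map $\End^0(A)\otimes\Q_\ell\to\End(V_\ell A)$ is injective. So $\epsilon$ identifies $I_{\Q_\ell}$ with a closed subgroup of $G_{\Q_\ell}$, namely the Zariski closure of the image of $\Gamma$. As $\Gamma\backslash G(\A_f^p)/K^p$ is finite, we have $G(\A_f^p)=\Omega\,\Gamma$ for a compact set $\Omega$. Every tensor in $V_{\Q_\ell}^\otimes$ fixed by $I_{\Q_\ell}$ therefore has bounded $G(\Q_\ell)$-orbit, and is fixed by $G_{\Q_\ell}$ by Lemma \ref{bounded}. A reductive subgroup of $\GL(V_{\Q_\ell})$ is the stabilizer of the tensors that it fixes \cite[Proposition 3.1]{Del82}. Hence $I_{\Q_\ell}=G_{\Q_\ell}$, and in particular
\[\dim I=\dim G.\]

The algebra $\End^0(A)\otimes L$ acts faithfully on $D[1/p]$. Indeed, $\End^0(A)\otimes\Q_p$ does, and $\Q_p$-linearly independent endomorphisms of an isocrystal are $L$-linearly independent. So $a\mapsto(a^*)^{-1}$ embeds $I_L$ as a closed subgroup of $\GL(D[1/p])$. Since the $a_\gamma$ are Zariski dense in $I_L$, this subgroup lies in both $G_{x,L}$ and $G_{x',L}$. These two groups are connected of dimension $\dim G$, so
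\[G_{x,L}=I_L=G_{x',L}.\]
The closed subschemes $G_x$ and $G_{x'}$ of $\GL(D)$ are flat over $W$, so they are equal too. By Lemma \ref{branch}, $x$ and $x'$ have the same image in $\sS_K(k)$. By \ref{fibres}, $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K'$ and $B$ as in Lemma \ref{bad}, and suppose that $B$ is nonempty. By Proposition \ref{finite-orbit}, there is a point $x\in\sS_\infty(k)$ over $B$ whose $G(\A_f^p)$-orbit has finite image in $\sS_K(k)$. Lemma \ref{bad}(1) gives a point $x'\neq x$ with $\iota(x')=\iota(x)$, contradicting Proposition \ref{injective}.

So $B$ is empty, and $\iota_{K'}$ is a closed embedding by Lemma \ref{bad}(2). Since $\sS_K$ is reduced with dense generic fibre, the image of $\iota_{K'}$ is the closure $\sS_K^-(G,X)$. Hence $\nu$ is an isomorphism, and $\sS_K^-(G,X)$ is smooth by \ref{local}(b). Finally, for any $\Oo_{(v)}$-scheme $T$, the set $\sS_K(T)$ is identified with the set of triples $(A,\lambda,\epsilon)\in\sM_{K'}(T)$ whose classifying map factors through this closure.
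\end{proof}

\begin{thebibliography}{KMP16}

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3), vol.~21, Springer, 1990.

\bibitem[Cha95]{Cha95}
C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. \textbf{121} (1995), 439--479.

\bibitem[CKV15]{CKV15}
M.~Chen, M.~Kisin and E.~Viehmann, \emph{Connected components of affine Deligne--Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015), 1697--1762.

\bibitem[CO09]{CO09}
C.-L. Chai and F.~Oort, \emph{Moduli of abelian varieties and $p$-divisible groups}, in: Arithmetic geometry, Clay Math. Proc., vol.~8, Amer. Math. Soc., 2009.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp.~389, Lecture Notes in Math., vol.~244, Springer, 1971, 123--165.

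\bibitem[Del82]{Del82}
P.~Deligne, \emph{Hodge cycles on abelian varieties}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math., vol.~900, Springer, 1982, 9--100.

\bibitem[DvH22]{DvH22}
M.~D'Addezio and P.~van Hoften, \emph{Hecke orbits on Shimura varieties of Hodge type}, arXiv:2205.10344.

\bibitem[FC90]{FC90}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3), vol.~22, Springer, 1990.

\bibitem[Kis10]{Kis10}
M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010), 967--1012.

\bibitem[Kis17]{Kis17}
M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017), 819--914.

\bibitem[KMP16]{KMP16}
W.~Kim and K.~Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma \textbf{4} (2016), e28. (Section numbers are lower by one in arXiv:1512.02540.)

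\bibitem[Lan13]{Lan13}
K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monographs, vol.~36, Princeton University Press, 2013.

\bibitem[Oor01]{Oor01}
F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math., vol.~195, Birkh\"auser, 2001, 345--416.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{Milne's rationality conjecture for abelian varieties}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Vas12]{Vas12}
A.~Vasiu, \emph{On the Tate and Langlands--Rapoport conjectures for special fibres of integral canonical models of Shimura varieties of abelian type}, arXiv:1210.6629.

\bibitem[vH21]{vH21}
P.~van Hoften, \emph{On the ordinary Hecke orbit conjecture}, arXiv:2112.12422.

\bibitem[Xu20]{Xu20}
Y.~Xu, \emph{Normalization in integral models of Shimura varieties of Hodge type}, arXiv:2007.01275.

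\end{thebibliography}

\end{document}
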